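# Interaction Improvement for All Checkers Terms and All Linear Overheads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interaction improvement compares programs by the number of steps in which they interact with their context. It is defined on the two-colored checkers calculus, but has been characterized only on monochromatic terms. We characterize it on the whole calculus, by a tropical relational model and by weighted Böhm trees. Both characterizations extend to improvement up to any constant factor, and they give the optimal factor for every pair of terms. On ordinary λ-terms, we show that no overhead, linear or otherwise, enlarges the preorder.

## 1 Introduction

The standard way to compare two program fragments is to run them inside every larger program. When only termination $\Downarrow$ is recorded, this gives the observational preorder of Morris [17]:

$$t\sqsubseteq^{\mathrm{ctx}}u\quad\text{if}\quad C\langle t\rangle\Downarrow\ \Rightarrow\ C\langle u\rangle\Downarrow\ \text{ for every context }C.$$

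For head reduction in the λ-calculus, Hyland [10] and Wadsworth [19] showed that this preorder can be read off Böhm trees, and also off a denotational model. It tells us when replacing $t$ by $u$ is safe, but not what the replacement costs.

**Improvements.** Sands's improvement theory [18] also requires that $C\langle u\rangle$ be no slower than $C\langle t\rangle$. One often tolerates a constant factor, as in the weak improvement of Moran and Sands [16]. Ghica's slot games [9] give a fully abstract model of an improvement ordering. These theories charge for internal computation, so the strict orderings distinguish a term from its own reducts.

**Counting Interactions.** The checkers calculus of Accattoli, Lancelot, Manzonetto and Vanoni [1] colors every abstraction and application black or white, and charges only for β-steps between opposite colors. Ordinary λ-terms are embedded as black terms. Two of them have the same cost in all contexts exactly when they have the same Böhm tree [1].

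The associated improvement ordering is *interaction improvement*. To our knowledge, the strongest result about it is the main theorem of Lancelot, Manzonetto, McCusker and Vanoni [12]. On black terms, they identify it with the Böhm preorder up to η-reductions and with a "polarized whiter-cheaper" comparison of typings. By [4], it is then also the preorder of a relational model.

**Beyond One Color.** Black terms spend nothing on their own, and they generally cease to be black once they interact with a context. The whiter-cheaper comparison is defined on all checkers terms, but it is incomplete there (Remark 21). Moreover, [12] proposes allowing a linear overhead as future work. This leaves two questions:

> When does one checkers term improve another?
> If it does not, by what factor can it be slower?

**Pricing Colors.** We answer both. Write $|t|$ for the number of interaction steps taken by $t$. We define an interpretation $[\![t]\!]$ with values in $\mathbb N\cup\{\infty\}$, and a relation $\preceq_\rho$ that imposes one explicit inequality at each node of a Böhm tree. Our main result (Theorem 20) states that, for all checkers terms and every real $\rho\ge1$,

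$$\forall C.\ |C\langle u\rangle|\le\rho\,|C\langle t\rangle|\quad\iff\quad[\![u]\!]\le\rho\,[\![t]\!]\quad\iff\quad t\preceq_\rho u .$$

The least such $\rho$ is exactly the asymptotic worst-case slowdown. For black terms and $\rho=1$, we recover the tree characterization of [12] by a different proof.

On λ-terms, *every* overhead function $f(n)\geq n$ yields that same preorder (Corollary 22), so the relaxation proposed in [12] adds no pairs. We also obtain a complete axiomatization on normalizing terms (Proposition 24). We do not characterize superlinear overheads on arbitrary checkers terms, but we prove that the node weights do not determine them (Proposition 25).

The model combines the extensional relational model of [5,14], the colored multi types of [1,12], and tropical weights as in [11,2]. Its new feature is that any arrow can be recolored at a price. This makes interpretations Lipschitz, and the triangle inequality then replaces the repainting argument of [12]. Annotating Böhm trees with step counts goes back to clocked Böhm trees [8]. For completeness we extend the interaction Böhm-out technique of [1,12] by testing one node many times. Amplification by copying is familiar from program metrics [7].

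## 2 The Checkers Calculus

We recall the calculus of [1] and add overheads to its improvement ordering.

### 2.1 Terms and Costs

The *colors* are $\circ$ and $\bullet$, and $c^\perp$ is the color other than $c$. Put $\delta(c,d)=0$ if $c=d$, and $\delta(c,d)=1$ otherwise.

**Definition 1.** *Checkers terms* are given, up to α-conversion, by

$$t,u::=x\mid\lambda_cx.t\mid t\cdot^cu .$$

A *context* $C$ is a term with one hole, and filling the hole may capture variables. Omitting the colors that play no role, a *head step* is

$$\lambda\vec x.\,(\lambda_cy.t)\cdot^du\cdot\vec s\ \to_h\ \lambda\vec x.\,t\{y:=u\}\cdot\vec s .$$

It costs $\delta(c,d)$, and it is *silent* if this is $0$. If head reduction from $t$ terminates, its result is *the hnf* of $t$, and $|t|$ is the total cost of the steps. Otherwise $|t|=\infty$.

Colors affect costs, but not which steps are taken. We abbreviate $t\cdot^\circ u$ and $t\cdot^\bullet u$ to $t\circ u$ and $t\bullet u$, and all applications associate to the left. The black painting of a λ-term $t$ is written $\overline t$.

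Let $I_c:=\lambda_cx.x$, and let $\Omega$ be a closed term with no hnf. Following Sands, we use a *tick* operator. Here it is definable as $\checkmark t:=I_\bullet\circ t$, and $|\checkmark t|=1+|t|$.

### 2.2 Improvement up to an Overhead

**Definition 2.** The *worst-case overhead* of $u$ over $t$ is

$$F_{t,u}(n):=\sup\{\,|C\langle u\rangle| : |C\langle t\rangle|=n\,\}\qquad(n\in\mathbb N).$$

For $f:\mathbb N\to[0,\infty)$, write $t\sqsubseteq_fu$ if $F_{t,u}\le f$. Write $t\sqsubseteq_\rho u$ for the case $f(n)=\rho n$.

Thus $\sqsubseteq_1$ is the interaction improvement of [1,12]. A context may discard its hole, and it may be prefixed by ticks. Hence $F_{t,u}$ is nondecreasing and $F_{t,u}(n)\ge n$, so only factors $\rho\ge1$ are of interest.

## 3 Checkers Tropical Semantics

### 3.1 Types and Their Distance

**Definition 3.** Types are generated inductively as follows.

- A *multi type* $M$ is a finite multiset of linear types. The empty one is $\mathbf0$, and $+$ is multiset union.
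- A *linear type* is a sequence $L=(M_i,a_i)_{i\ge1}$ of multi types and colors, with $(M_i,a_i)=(\mathbf0,\circ)$ for all large $i$.

We write $M\xrightarrow{a}L$ for $L$ prefixed by $(M,a)$, and $\star$ for the constant sequence. An *environment* $\Gamma$ maps variables to multi types, and is $\mathbf0$ outside a finite *support*. Environments are added pointwise.

Every linear type is an arrow in exactly one way. Sizes are defined by

$$\|L\|=\sum_i\|M_i\|,\qquad\|[L_1,\dots,L_n]\|=\sum_i(1+\|L_i\|),\qquad\|\Gamma\|=\sum_x\|\Gamma(x)\|.$$

**Definition 4 (Recoloring distance).** By induction on size, let

$$D\big((M_i,a_i)_i,(M'_i,a'_i)_i\big)=\sum_i\big(D(M_i,M'_i)+\delta(a_i,a'_i)\big),$$

$$D\big([L_1,\dots,L_n],[L'_1,\dots,L'_n]\big)=\min_{\pi\in S_n}\sum_iD(L_i,L'_{\pi(i)}).$$

Multi types of different cardinalities are at distance $\infty$. Finally, $D(\Gamma,\Gamma')=\sum_xD(\Gamma(x),\Gamma'(x))$.

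So $D$ counts the arrows that must be recolored to turn one type into another. It is symmetric, and composing matchings shows that it satisfies the triangle inequality.

### 3.2 The Interpretation

**Definition 5.** The values $[\![t]\!](\Gamma,L)$ and $[\![t]\!](\Gamma,M)$ in $\mathbb N\cup\{\infty\}$ are defined by

$$\begin{aligned}
[\![x]\!](x:[L'],\,L)&=D(L',L),\\
[\![\lambda_cx.t]\!](\Gamma,\,M\xrightarrow{a}L)&=\delta(a,c)+[\![t]\!](\Gamma+x:M,\,L)\qquad(\Gamma(x)=\mathbf0),\\
[\![t\cdot^cu]\!](\Gamma,\,L)&=\min_{M,\ \Gamma_1+\Gamma_2=\Gamma}\ [\![t]\!](\Gamma_1,M\xrightarrow{c}L)+[\![u]\!](\Gamma_2,M),\\
[\![t]\!](\Gamma,\,[L_1,\dots,L_n])&=\min_{\Gamma_1+\dots+\Gamma_n=\Gamma}\ \sum_i[\![t]\!](\Gamma_i,L_i).
\end{aligned}$$

The value is $\infty$ in the cases not covered, and $\min\emptyset=\infty$. Interpretations are compared pointwise, and $t\approx u$ means $[\![t]\!]=[\![u]\!]$.

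By induction on $t$, a finite value requires the support of $\Gamma$ to lie in $\mathrm{fv}(t)$, and the definition respects α-conversion. The next two lemmas are proved in Appendix A. In both, $U$ and $U'$ are types of the same kind, linear or multi.

**Lemma 6 (Lipschitz property).** $[\![t]\!](\Gamma',U')\le[\![t]\!](\Gamma,U)+D(\Gamma,\Gamma')+D(U,U')$.

In particular,

$$\min_{U'}\ [\![t]\!](\Gamma,U')+D(U',U)=[\![t]\!](\Gamma,U).\tag{1}$$

**Lemma 7 (Substitution).** If $x\notin\mathrm{fv}(u)$ and $\Gamma(x)=\mathbf0$, then

$$[\![t\{x:=u\}]\!](\Gamma,U)=\min_{M,\ \Gamma_1+\Gamma_2=\Gamma}\ [\![t]\!](\Gamma_1+x:M,U)+[\![u]\!](\Gamma_2,M).$$

**Proposition 8.** We have $[\![\checkmark t]\!]=1+[\![t]\!]$ at linear types, and:

1. $(\lambda_cx.t)\cdot^du\approx\checkmark^{\delta(c,d)}(t\{x:=u\})$;
2. $\lambda_cx.\checkmark t\approx\checkmark\lambda_cx.t$ and $(\checkmark t)\cdot^cu\approx\checkmark(t\cdot^cu)$;
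3. $\approx$ is preserved by contexts and by substitution;
4. if $t$ has hnf $h$, then $t\approx\checkmark^{|t|}h$.

*Proof.* Definition 5 and Lemma 7 give, at linear types,

$$[\![(\lambda_cx.t)\cdot^du]\!]=\delta(c,d)+[\![t\{x:=u\}]\!].$$

This yields the formula for $\checkmark$ and point 1. For point 2, the constant $1$ factors out of the relevant clause. Contexts preserve $\approx$ by definition, and substitution does because $t\{x:=u\}\approx(\lambda_\circ x.t)\circ u$. Point 4 follows by applying points 1–3 to each head step. ∎

**Theorem 9 (Adequacy).** $|t|=\min_{\Gamma,L}[\![t]\!](\Gamma,L)$.

*Proof.* A term $y\cdot^{d_1}t_1\cdots\cdot^{d_m}t_m$ has value $0$ at

$$\big(y:[\mathbf0\xrightarrow{d_1}\cdots\mathbf0\xrightarrow{d_m}\star],\ \star\big).$$

Abstracting with $\lambda_c$ keeps the value $0$ if the new arrow has color $c$. So every hnf attains $0$, and Proposition 8(4) settles the case where $t$ has an hnf.

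It remains to show that a finite value implies termination. We use de Carvalho's counting argument [6]. Define $[\![\cdot]\!]^+$ like $[\![\cdot]\!]$, but with $1$ added in the application clause. The two are finite at the same points, and Lemmas 6 and 7 hold for $[\![\cdot]\!]^+$ with the same proofs. Hence $t\to_ht'$ implies $[\![t]\!]^+(\Gamma,L)\ge1+[\![t']\!]^+(\Gamma,L)$. A finite value therefore bounds the length of head reduction. ∎

**Corollary 10 (Compositionality).** Let $\rho\ge1$. If $[\![u]\!]\le\rho[\![t]\!]$, then $[\![C\langle u\rangle]\!]\le\rho[\![C\langle t\rangle]\!]$ for every $C$. Consequently $t\sqsubseteq_\rho u$.

*Proof.* Each clause of Definition 5 is a minimum of sums of nonnegative quantities. The first claim follows by induction on $C$, and the second by adequacy. ∎

## 4 Weighted Böhm Trees

### 4.1 Penalties and Weights

Consider two hnfs

$$\begin{aligned}
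h&=\lambda_{c_1}x_1\ldots\lambda_{c_n}x_n.\ y\cdot^{d_1}t_1\cdots\cdot^{d_m}t_m,\\
h'&=\lambda_{c'_1}x_1\ldots\lambda_{c'_{n'}}x_{n'}.\ y'\cdot^{d'_1}u_1\cdots\cdot^{d'_{m'}}u_{m'},
\end{aligned}$$

where $x_1,x_2,\ldots$ is an infinite sequence of distinct variables that are free in neither. We *pad* the argument lists as η-expansion would, setting $t_{m+l}:=x_{n+l}$ and $u_{m'+l}:=x_{n'+l}$ for $l\ge1$.

**Definition 11.** The hnfs $h,h'$ are *similar* if $y=y'$ and $n-m=n'-m'$. In that case, with $n_0=\min(n,n')$ and $m_0=\min(m,m')$, their *penalty* is

$$\begin{aligned}
\mathrm{pen}(h,h')={}&\sum_{i\le n_0}\delta(c_i,c'_i)+\sum_{j\le m_0}\delta(d_j,d'_j)\\
&+\sum_{l=1}^{n-n_0}\delta(c_{n_0+l},d_{m_0+l})+\sum_{l=1}^{n'-n_0}\big(2-\delta(c'_{n_0+l},d'_{m_0+l})\big).
\end{aligned}$$

Passing from $h$ to $h'$ thus costs $1$ per change of color. An η-reduction costs $0$ if its abstraction and application have the same color, and $1$ otherwise. An η-expansion costs $2$ and $1$, respectively.

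**Definition 12.** A pair $(r,s)$ is *live* if $r$ has an hnf $h$. It is *matched* if, in addition, $s$ has an hnf $h'$ similar to $h$. A matched pair has the *weight*

$$\big(\,|r|,\ |s|+\mathrm{pen}(h,h')\,\big),$$

and its *children* are the pairs $(t_j,u_j)$ for $j\le\max(m,m')$. The *nodes* of $(t,u)$ are this pair and all its descendants.

Write $t\preceq_\rho u$ if every live node is matched and has a weight $(k,k')$ with $k'\le\rho k$. Let $R(t,u)$ be the least $\rho\ge1$ for which this holds, or $\infty$ if there is none.

**Example 13.**

- $\lambda_cy.x\cdot^cy\preceq_1x$, since both nodes have weight $(0,0)$.
- The pair $(x,\lambda_\bullet y.x\bullet y)$ has weight $(0,2)$, so $R=\infty$.
- Ticks can pay for η-expansions: $R(\checkmark x,\lambda_\bullet y.x\bullet y)=2$ and $\checkmark x\preceq_1\lambda_\bullet y.x\circ y$.

To explain the penalty, call a sequence of colors that is eventually white a *stream*. Suppose a context applies $h$ with the colors $\vec a$, and replaces $y$ by a function whose abstractions have the colors $\vec b$. The resulting interactions cost

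$$\kappa_h(\vec a,\vec b):=\sum_{i\le n}\delta(a_i,c_i)+\sum_{j\le m}\delta(d_j,b_j)+\sum_{l\ge1}\delta(a_{n+l},b_{m+l}).$$

**Lemma 14 (The penalty is exact).** Let $h,h'$ be similar. Then $\kappa_{h'}\le\kappa_h+\mathrm{pen}(h,h')$ on all streams. Moreover, there are streams for which $\kappa_h=0$ and $\kappa_{h'}=\mathrm{pen}(h,h')$.

*Proof.* Split the entries of the streams into the $a_i$ with $i\le n_0$, the $b_j$ with $j\le m_0$, and the pairs $(a,b)=(a_{n_0+l},b_{m_0+l})$. A pair may face an extra abstraction of color $c$ and an extra application of color $d$ in the longer hnf. The contributions are as follows.

| Entry | To $\kappa_h$ | To $\kappa_{h'}$ | To pen | Choice |
|---|---|---|---|---|
| $a_i$ | $\delta(a_i,c_i)$ | $\delta(a_i,c'_i)$ | $\delta(c_i,c'_i)$ | $a_i=c_i$ |
| $b_j$ | $\delta(d_j,b_j)$ | $\delta(d'_j,b_j)$ | $\delta(d_j,d'_j)$ | $b_j=d_j$ |
| pair, extra in $h$ | $\delta(a,c)+\delta(d,b)$ | $\delta(a,b)$ | $\delta(c,d)$ | $a=c,\ b=d$ |
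| pair, extra in $h'$ | $\delta(a,b)$ | $\delta(a,c)+\delta(d,b)$ | $2-\delta(c,d)$ | $a=b=c^\perp$ |
| any other pair | $\delta(a,b)$ | $\delta(a,b)$ | $0$ | $a=b=\circ$ |

In each row the claimed inequality follows from the triangle inequality. The fourth row also uses $\delta(a,c)+\delta(a,d)\le2-\delta(c,d)$. The last column defines streams with the required values. ∎

### 4.2 From Trees to the Model

**Lemma 15 (Unfolding).** Let $L=(M_i,a_i)_i$, and suppose no $x_i$ is in the support of $\Gamma$. Then

$$[\![h]\!](\Gamma,L)=\min\Big\{\kappa_h(\vec a,\vec b)+\sum_{j\ge1}[\![t_j]\!](\Delta_j,N_j)\Big\},$$

where the minimum ranges over linear types $L'=(N_j,b_j)_j$ and environments $\Delta_j$ such that

$$y:[L']+\sum_{j\ge1}\Delta_j=\Gamma+\sum_{i\ge1}x_i:M_i.\tag{2}$$

*Proof.* Let $L_n=(M_{n+l},a_{n+l})_{l\ge1}$. By Definition 5, $[\![h]\!](\Gamma,L)$ is the minimum of

$$\sum_{i\le n}\delta(a_i,c_i)+D\big(L',\,N'_1\xrightarrow{d_1}\cdots N'_m\xrightarrow{d_m}L_n\big)+\sum_{j\le m}[\![t_j]\!](\Delta_j,N'_j)$$

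over $L'$, the $N'_j$, and the $\Delta_j$ with $y:[L']+\sum_{j\le m}\Delta_j=\Gamma+\sum_{i\le n}x_i:M_i$.

Expand $D$. The color terms add up to $\kappa_h(\vec a,\vec b)$. For $j\le m$, minimizing $D(N_j,N'_j)+[\![t_j]\!](\Delta_j,N'_j)$ over $N'_j$ gives $[\![t_j]\!](\Delta_j,N_j)$, by (1). The remaining terms are

$$D(N_{m+l},M_{n+l})=[\![t_{m+l}]\!](x_{n+l}:M_{n+l},\,N_{m+l}).$$

Finally, $x_{n+l}$ differs from $y$ and is free in no $t_j$ other than $t_{m+l}$. So a finite sum in the statement forces $\Delta_{m+l}=x_{n+l}:M_{n+l}$, and the two minima agree. ∎

**Theorem 16.** Let $\rho\ge1$. If $t\preceq_\rho u$, then $[\![u]\!]\le\rho[\![t]\!]$.

*Proof.* We prove the inequality at $(\Gamma,L)$, for all such pairs at once, by induction on $\|\Gamma\|+\|L\|$. We may assume that $[\![t]\!](\Gamma,L)$ is finite. By adequacy $(t,u)$ is live. Hence it is matched, say with hnfs $h,h'$.

Take $L'$ and $\Delta_j$ attaining the minimum of Lemma 15 for $h$. By (2),

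$$\|\Gamma\|+\|L\|=1+\sum_j\big(\|\Delta_j\|+\|N_j\|\big).$$

We have $t_j\preceq_\rho u_j$ for $j\le\max(m,m')$, and $t_j=u_j$ for larger $j$. Applying the induction hypothesis to each element of $N_j$ gives $[\![u_j]\!](\Delta_j,N_j)\le\rho[\![t_j]\!](\Delta_j,N_j)$.

The same $L'$ and $\Delta_j$ are admissible for $h'$. By Proposition 8(4) and Lemma 14,

$$\begin{aligned}
[\![u]\!](\Gamma,L)&\le|u|+\kappa_{h'}(\vec a,\vec b)+\sum_j[\![u_j]\!](\Delta_j,N_j)\\
&\le|u|+\mathrm{pen}(h,h')+\kappa_h(\vec a,\vec b)+\rho\sum_j[\![t_j]\!](\Delta_j,N_j)\\
&\le\rho\Big(|t|+\kappa_h(\vec a,\vec b)+\sum_j[\![t_j]\!](\Delta_j,N_j)\Big)=\rho\,[\![t]\!](\Gamma,L).\qquad∎
\end{aligned}$$

### 4.3 From Contexts to Trees

Unmatched nodes are handled by the classical separation theorem. We state it in the coinductive form of Lassen [13]; see also [3, §19.2]. It applies to checkers terms because colors do not affect termination.

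**Theorem 17 (Hyland [10], Wadsworth [19]).** If $(t,u)$ has a live node that is not matched, then some context $C$ satisfies $|C\langle t\rangle|<\infty=|C\langle u\rangle|$.

For a matched node, the cost of reaching it might hide its weight. We therefore reach it once and test it many times.

**Lemma 18 (Amplified Böhm-out).** Suppose $(t,u)$ has a matched node of weight $(k,k')$. There are $p,q\in\mathbb N$ and contexts $C_N$ such that, for all $N\in\mathbb N$,

$$|C_N\langle t\rangle|=p+Nk\qquad\text{and}\qquad|C_N\langle u\rangle|=q+Nk'.$$

*Proof.* Let $(r_0,s_0)=(t,u),\ldots,(r_\ell,s_\ell)$ be a path to the node, where $(r_{i+1},s_{i+1})$ is child number $j_i$ of $(r_i,s_i)$. All these pairs are matched. Take the streams $\vec a,\vec b$ given by Lemma 14 for the last pair.

Choose $K$ at least as large as the number of arguments of every hnf on the path. Also take it so large that, for the hnfs of the last pair, $a_{n+l}=b_{m+l}=\circ$ whenever $m+l>K$. Define a colored tupler

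$$T:=\lambda_{b_1}w_1\ldots\lambda_{b_K}w_K.\lambda_\circ z.\ z\circ w_1\circ\cdots\circ w_K .$$

Write $\hat v$ for the term $v$ with all its free variables replaced by $T$.

*One visit.* The hnfs of $r_i$ and $s_i$ have the same value of $n-m$. Put $e_i=K+n-m$ and

$$P_i(w,g):=w\cdot^{a_1}T\cdots\cdot^{a_{e_i}}T\circ(\lambda_\circ z_1\ldots\lambda_\circ z_K.\,g).$$

Let $v\in\{r_i,s_i\}$. Suppose its hnf has $n$ abstractions, $m$ arguments, colors $\vec c,\vec d$, and padded arguments $v_1,v_2,\ldots$ By Proposition 8,

$$P_i(\hat v,g)\approx\checkmark^{\gamma(v)}\big(g\{z_1:=\hat v_1,\ldots,z_K:=\hat v_K\}\big),\tag{3}$$

where

$$\gamma(v)=|v|+\sum_{\nu\le n}\delta(a_\nu,c_\nu)+\sum_{j\le m}\delta(d_j,b_j)+\sum_{l\le K-m}\delta(a_{n+l},b_{m+l}).$$

Indeed, the first $n$ copies of $T$ replace the bound variables. The head variable, whether free or bound, has then become $T$. This $T$ consumes the $m$ arguments and the other $K-m$ copies of $T$. The remaining steps are white and hence silent.

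For the last pair, the choice of $K$ turns the three sums into $\kappa(\vec a,\vec b)$. Hence $\gamma(r_\ell)=k$ and $\gamma(s_\ell)=k'$.

*Repeating the visit.* Let $G_0:=I_\circ$ and $G_{N+1}:=P_\ell(w,G_N)$. These terms have no free variable other than $w$. By (3) and induction on $N$,

$$G_N\{w:=\hat r_\ell\}\approx\checkmark^{Nk}I_\circ,\qquad G_N\{w:=\hat s_\ell\}\approx\checkmark^{Nk'}I_\circ .$$

*Reaching the node.* Let $Q_\ell:=G_N$ and, for $i<\ell$, let $Q_i:=P_i(w,Q_{i+1}\{w:=z_{j_i}\})$. By (3),

$$Q_i\{w:=\hat r_i\}\approx\checkmark^{\gamma(r_i)}\big(Q_{i+1}\{w:=\hat r_{i+1}\}\big),$$

and likewise for $s_i$. Let $\vec y$ list the free variables of $t$ and $u$. With one copy of $T$ for each of them, put

$$C_N:=(\lambda_\circ w.Q_0)\circ\big((\lambda_\circ\vec y.\langle\cdot\rangle)\circ T\circ\cdots\circ T\big).$$

Then $C_N\langle t\rangle\approx Q_0\{w:=\hat t\}\approx\checkmark^{p+Nk}I_\circ$, where $p=\sum_{i<\ell}\gamma(r_i)$. Similarly $C_N\langle u\rangle\approx\checkmark^{q+Nk'}I_\circ$, where $q=\sum_{i<\ell}\gamma(s_i)$. Adequacy gives the stated costs. ∎

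**Corollary 19.** If some live node is unmatched or has weight $(0,k')$ with $k'>0$, then $F_{t,u}(n)=\infty$ for all large $n$. In every case,

$$\liminf_nF_{t,u}(n)/n\ge R(t,u).$$

*Proof.* The first claim follows from Theorem 17, Lemma 18 and the monotonicity of $F_{t,u}$. When it does not apply, $R(t,u)$ is the supremum of $1$ and the ratios $k'/k$ of the weights with $k>0$. We know that $F_{t,u}(n)\ge n$. For each such weight, Lemma 18 gives $F_{t,u}(n)\ge\lfloor(n-p)/k\rfloor\,k'$ for $n\ge p$. ∎

## 5 Full Abstraction and Its Consequences

The two inclusions of Section 4 combine with compositionality to give the main result.

**Theorem 20.** For all checkers terms $t,u$ and every real $\rho\ge1$, the following are equivalent:

1. *Weighted Böhm preorder:* $t\preceq_\rho u$;
2. *Tropical preorder:* $[\![u]\!]\le\rho[\![t]\!]$;
3. *Improvement up to the factor $\rho$:* $t\sqsubseteq_\rho u$;
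4. *Asymptotic improvement:* $t\sqsubseteq_fu$ for some $f$ with $\liminf_nf(n)/n\le\rho$.

Moreover, $\lim_{n\to\infty}F_{t,u}(n)/n=R(t,u)$ in $[1,\infty]$.

*Proof.* $(1\Rightarrow2)$ is Theorem 16.

$(2\Rightarrow3)$ is Corollary 10.

$(3\Rightarrow4)$ holds with $f(n)=\rho n$.

$(4\Rightarrow1)$ holds because Corollary 19 gives $R(t,u)\le\rho$.

For the limit, the lower bound is Corollary 19. If $R(t,u)$ is finite, the upper bound is $(1\Rightarrow3)$ with $\rho=R(t,u)$. ∎

**Remark 21.** The typings of [12] do not give this result, for two reasons.

First, the whiter-cheaper comparison only whitens arrows of positive polarity. We have $\lambda_\circ y.x\circ y\sqsubseteq_1x$. In their system, the left term has type $\mathbf0\xrightarrow{\circ}A$ in the environment $x:[\mathbf0\xrightarrow{\bullet}A]$. The only black arrow is negative, so $x$ would need this very typing, which it lacks.

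Second, permitting other recolorings does not suffice. We have $\checkmark x\sqsubseteq_1\lambda_\bullet y.x\circ y$, but in their system the left term has an atomic type and no abstraction does. This is why all our linear types are arrows.

**Overheads on λ-Terms.** The *Böhm preorder up to η-reductions* of [12] relates two λ-terms when every live node is matched and has $n'\le n$.

**Corollary 22 (Rigidity).** Let $f:\mathbb N\to[0,\infty)$ be any function with $f(n)\ge n$.

1. If $t$ is monochromatic or β-normal, then $t\sqsubseteq_fu$ if and only if $t\sqsubseteq_1u$.
2. For λ-terms, $\overline t\sqsubseteq_f\overline u$ if and only if $t$ is below $u$ in the Böhm preorder up to η-reductions.
3. If $t$ has a β-normal form and $t\sqsubseteq_fu$, then $t\sqsubseteq_\rho u$ for some $\rho$.

*Proof.* By Corollary 19, $t\sqsubseteq_fu$ implies that all live nodes are matched and that $k=0$ forces $k'=0$.

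In point 1, every weight has $k=0$, so $t\preceq_1u$. The converse holds because $f(n)\ge n$.

In point 2, all hnfs are black and are reached at cost $0$, so the weights are $(0,\,2\max(0,n'-n))$.

In point 3, a node with $k>0$ has a left component that is not a padding variable. It thus corresponds to a position of the finite Böhm tree of $t$. So $R(t,u)$ is a maximum of finitely many ratios. ∎

**Interaction Equivalence.** We also obtain the extension to all checkers terms of the characterization of equivalence in [1].

**Corollary 23.** The following are equivalent:

1. $|C\langle t\rangle|=|C\langle u\rangle|$ for all $C$;
2. $t\approx u$;
3. at every node, both components have the same cost, and their hnfs, if any, agree in the head variable and in the numbers and colors of abstractions and applications.

*Proof.* Apply Theorem 20 with $\rho=1$ in both directions. The inequalities $|s|+\mathrm{pen}(h,h')\le|r|$ and $|r|+\mathrm{pen}(h',h)\le|s|$ hold together exactly when $|r|=|s|$ and both penalties vanish. Both vanish exactly when $n=n'$ and all colors agree. ∎

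**A Complete Tick Algebra.** Improvement theory is usually applied through algebraic laws for ticks [18,16]. Here five inequalities suffice.

**Proposition 24.** The following laws hold, where $x\notin\mathrm{fv}(t)$ in the second line:

$$\checkmark t\sqsubseteq_1t,\qquad\checkmark\lambda_cx.t\sqsubseteq_1\lambda_{c^\perp}x.t,\qquad\checkmark(t\cdot^cu)\sqsubseteq_1t\cdot^{c^\perp}u,$$

$$\lambda_cx.t\cdot^cx\sqsubseteq_1t,\qquad\checkmark t\sqsubseteq_1\lambda_cx.t\cdot^{c^\perp}x .$$

The least preorder that is closed under contexts and contains these laws and the equations of Proposition 8(1,2) coincides with $\sqsubseteq_1$ on terms that have β-normal forms.

*Proof.* We check the laws in the model. The first line follows from Definition 5 and Lemma 6. For the second, (1) gives

$$[\![\lambda_cx.t\cdot^dx]\!](\Gamma,M\xrightarrow{a}L)=\delta(a,c)+[\![t]\!](\Gamma,M\xrightarrow{d}L).$$

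By Lemma 6, this is at least $[\![t]\!](\Gamma,M\xrightarrow{a}L)$ when $d=c$. It is at most $1+[\![t]\!](\Gamma,M\xrightarrow{a}L)$ when $d=c^\perp$.

For completeness, let $t\sqsubseteq_1u$ and use induction on the total size of the two normal forms. The equations rewrite $t$ to $\checkmark^{|t|}h$ and $u$ to $\checkmark^{|u|}h'$, and they move ticks along the spine. By Theorem 20, $h$ and $h'$ are similar and $|t|\ge|u|+\mathrm{pen}(h,h')$. Each child is an improvement, so it is derivable by the induction hypothesis. Transform $h$ into $h'$ as follows.

1. If $n'>n$, add each missing abstraction and application by the last law. Recolor the application if the two should have the same color.
2. Replace each $t_j$ by $u_j$.
3. If $n>n'$, the extra arguments are now the extra variables, which occur nowhere else. Remove them by the fourth law, first recoloring the application if the two colors differ.
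4. Recolor the common positions.

This consumes exactly $\mathrm{pen}(h,h')$ ticks, and the first law removes any surplus. ∎

**Beyond Linear Overheads.** One might hope that the weights determine the growth of $F_{t,u}$ when $R(t,u)=\infty$ as well. They do not, because a variable applied with both colors can make a node expensive to reach. The proof is in Appendix B.

**Proposition 25.** There are pairs of closed terms $(t_\bullet,u_\bullet)$ and $(t_\circ,u_\circ)$ whose nodes form the same tree with the same weights, such that $R=\infty$ for both, and

$$F_{t_\bullet,u_\bullet}(1)=\infty,\qquad F_{t_\circ,u_\circ}(n)\le n(n+1)\ \text{ for all }n .$$

## 6 Conclusions

On the whole checkers calculus, improvement up to a constant factor is a pointwise inequality in a compositional model, and it can be checked one Böhm tree node at a time. The optimal factor is the supremum of $1$ and the local cost ratios. On λ-terms the ordering is rigid: if $u$ does not improve $t$, then contexts of bounded cost for $t$ make $u$ arbitrarily expensive or divergent.

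**Future Work.** Two questions remain open.

- *Superlinear overheads.* Corollary 22 settles them when $t$ is monochromatic and reduces their existence to the linear case when $t$ is normalizing. By Proposition 25, a general answer must also record the cost of reaching each node.
- *White contexts.* Lemma 18 uses both colors so that testing a node adds nothing to the cost of its left component. Linear overheads measured only in white contexts are not covered by our results.

## A Proofs of Section 3

**Proof of Lemma 6.** Assume that the right side is finite. Optimal matchings carry any decomposition $\Gamma=\sum_i\Gamma_i$ to a decomposition $\Gamma'=\sum_i\Gamma'_i$ with $\sum_iD(\Gamma_i,\Gamma'_i)\le D(\Gamma,\Gamma')$. We use induction on $t$, treating linear types before multi types.

- *Variable.* Here $\Gamma=x:[L_0]$ and $\Gamma'=x:[L'_0]$. The claim is $D(L'_0,U')\le D(L'_0,L_0)+D(L_0,U)+D(U,U')$.
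- *Abstraction.* Let $U=M\xrightarrow{a}L$ and $U'=M'\xrightarrow{a'}L'$. Apply the induction hypothesis to $(\Gamma+x:M,L)$ and $(\Gamma'+x:M',L')$, and use $\delta(a',c)\le\delta(a,c)+\delta(a,a')$.
- *Application.* Take optimal $M,\Gamma_1,\Gamma_2$. Keep $M$, decompose $\Gamma'$ as above, and apply the induction hypothesis to both subterms. Note that $D(M\xrightarrow{c}U,M\xrightarrow{c}U')=D(U,U')$.
- *Multi types.* Match $U$ with $U'$ optimally, carry an optimal decomposition of $\Gamma$ to $\Gamma'$, and add the inequalities for linear types. ∎

**Proof of Lemma 7.** The last clause of Definition 5 gives

$$[\![u]\!]\Big(\Delta,\sum_iM_i\Big)=\min_{\sum_i\Delta_i=\Delta}\ \sum_i[\![u]\!](\Delta_i,M_i).\tag{4}$$

We use induction on $t$, again treating linear types first.

- *$t=x$.* A finite sum on the right requires $\Gamma_1$ empty and $M=[L']$. The claim is then (1).
- *$t=y\ne x$.* A finite sum requires $M=\mathbf0$ and $\Gamma_2$ empty, so both sides equal $[\![y]\!](\Gamma,U)$.
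- *$t=\lambda_cy.t'$, with $y$ fresh and $U=N\xrightarrow{a}L$.* Apply the induction hypothesis at $(\Gamma+y:N,L)$. Since $y\notin\mathrm{fv}(u)$, a finite sum assigns all of $y:N$ to $t'$.
- *$t=t_1\cdot^ct_2$.* By the induction hypothesis, the left side is the minimum of
$$[\![t_1]\!](\Gamma_1+x:M_1,N\xrightarrow{c}U)+[\![t_2]\!](\Gamma_2+x:M_2,N)+[\![u]\!](\Delta_1,M_1)+[\![u]\!](\Delta_2,M_2)$$
over $N,M_1,M_2$ and $\Gamma_1+\Gamma_2+\Delta_1+\Delta_2=\Gamma$. Grouping by $M=M_1+M_2$ and using (4) gives the right side.
- *Multi types.* Apply the linear case to each element of $U$, and group in the same way by (4). ∎

## B Proofs of Section 5

**Proof of Proposition 25.** Let $\Theta$ be Turing's fixed point combinator, painted black, and let $E:=\checkmark I_\bullet$. For a color $d$ and $\epsilon\in\{0,1\}$, define

$$B_d(s,e):=x\bullet(x\cdot^ds\bullet e)\bullet e,\qquad S_{d,\epsilon}:=\Theta\bullet\big(\lambda_\bullet z.\lambda_\bullet e.\,B_d(z\bullet\checkmark^\epsilon e,\ e)\big).$$

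Then $S_{d,\epsilon}\bullet e$ head reduces silently to $B_d(S_{d,\epsilon}\bullet\checkmark^\epsilon e,\,e)$. Put

$$t_d:=\lambda_\bullet x.\,S_{d,0}\bullet E,\qquad u_d:=\lambda_\bullet x.\,S_{d,1}\bullet E .$$

For either color, the first children form an infinite branch of nodes of weight $(0,0)$. At depths $2i$ and $2i+1$, the second child is the leaf $(E,\checkmark^iE)$, of weight $(1,i+1)$. So the weighted trees agree and $R=\infty$.

*The case $d=\bullet$.* Let $T$ and $\pi_j$ be the black paintings of $\lambda w_1w_2z.zw_1w_2$ and $\lambda w_1w_2.w_j$. Consider the context $\langle\cdot\rangle\bullet T\bullet\pi_1\bullet\cdots\bullet\pi_1\bullet\pi_2$, with $2i$ copies of $\pi_1$. It reduces $t_\bullet$ silently to $E$, and $u_\bullet$ silently to $\checkmark^iE$. Hence $F_{t_\bullet,u_\bullet}(1)\ge i+1$ for every $i$.

*The case $d=\circ$.* Fix $n$. Write $t=t_\circ$ and $s=S_{\circ,0}\bullet E$, so that $s\approx B_\circ(s,E)$. Define the truncations

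$$s_0:=\Omega,\qquad s_{j+1}:=B_\circ(s_j,E),\qquad t':=\lambda_\bullet x.s_{n+1}.$$

The live nodes of $(t',u_\circ)$ are matched, with weights $(0,0)$ or $(1,i+1)$ for $i\le n$. So $t'\sqsubseteq_{n+1}u_\circ$ by Theorem 20.

Call a pair $(v,v')$ *good* if $|v|\le n$ implies $|v'|\le|v|$. It suffices to show that $(C\langle t\rangle,C\langle t'\rangle)$ is good for every $C$, since $|C\langle t\rangle|=n$ then gives $|C\langle u_\circ\rangle|\le(n+1)n$.

*Step 1: applicative contexts.* We show that $(t\cdot r\cdot\vec r,\ t'\cdot r\cdot\vec r)$ is good for any arguments, applied with any colors. Write $v^r$ for $v\{x:=r\}$. Both terms pay the same for their first step, so we compare $s^r\cdot\vec r$ with $s_{n+1}^r\cdot\vec r$. Up to $\approx$, both have $r$ in head position.

If $r$ has no hnf, both costs are infinite. If its hnf has no abstraction, both costs are $|r|$.

Otherwise its hnf begins with some $\lambda_c$. By Proposition 8, $r\cdot^{c^\perp}v\approx\checkmark(r\cdot^cv)$ for all $v$. The term $B_\circ(v,E)^r$ applies $r$ once with each color. Hence there are contexts $C_1,C_2$, independent of $v$, such that

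$$B_\circ(v,E)^r\approx C_1\langle\checkmark C_2\langle v^r\rangle\rangle.\tag{5}$$

Write $v\le_jv'$ if $[\![v']\!](\Gamma,L)\le[\![v]\!](\Gamma,L)$ whenever the latter is less than $j$. This relation has three properties:

- $v\le_0v'$ always holds;
- $v\le_jv'$ implies $\checkmark v\le_{j+1}\checkmark v'$;
- contexts preserve $\le_j$, because every summand of a sum less than $j$ in Definition 5 is itself less than $j$.

So (5) gives $s^r\le_js_j^r$ by induction on $j$. In particular $s^r\cdot\vec r\le_{n+1}s_{n+1}^r\cdot\vec r$, and adequacy shows that the pair is good.

*Step 2: all contexts.* We follow the usual proof of Milner's context lemma [15]. Since $t$ and $t'$ are closed, it suffices to show that $(g\{w:=t\},g\{w:=t'\})$ is good for every term $g$. Assume $|g\{w:=t\}|\le n$, and use induction on the length of its head reduction.

- If $g$ has a head redex, both instances take that step at the same cost, and the induction hypothesis applies.
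- If $g=\lambda\vec z.\,w\cdot\vec r$ with $\vec r$ nonempty, let $g_1=\lambda\vec z.\,t\cdot\vec r$. This term has a head redex, and $g_1\{w:=t\}=g\{w:=t\}$. The previous case gives $|g_1\{w:=t'\}|\le|g\{w:=t\}|\le n$. Step 1, with the arguments $\vec r\{w:=t'\}$, then gives $|g\{w:=t'\}|\le|g_1\{w:=t'\}|$.
- Otherwise $g\{w:=t'\}$ is an hnf, so its cost is $0$. ∎
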